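# Convergence of fixed-node diffusion Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that fixed-node diffusion Monte Carlo converges for electrons with Coulomb interaction in a periodic cell. The algorithm has a limited drift, a Metropolis test, rejection of node crossings, a cut-off local energy, and resampling at every step. The nodal set may be singular. With time step $\tau$, $N$ walkers and run length $T$, the error on the fixed-node energy is $O(\tau+N^{-1}+T^{-1}+(NT)^{-1/2})$ from any initial configuration. Under the cusp conditions we compute the coefficient of $\tau$, which justifies linear extrapolation in the time step. For the Umrigar–Nightingale–Runge reweighting we find instead a leading term $\tau\log(1/\tau)$.

## 1. Introduction

### 1.1 Previous results

Fixed-node diffusion Monte Carlo (DMC) is a standard method for computing ground-state energies of many-electron systems [CA, RCAL, UNR]. Its users assume that the bias is asymptotically linear in the time step, and extrapolate.

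Ferré and Stoltz [FS] proved such expansions for discretized Feynman–Kac semigroups on a torus, with smooth drift, smooth weight and infinitely many walkers. For electrons these smoothness assumptions fail. The drift and the local energy diverge on the nodal set of the trial function, this set can be singular, and the potential has Coulomb singularities. The rate can then change: killing the walkers that cross a node gives an observed bias of order $\sqrt\tau$ [AAZ].

The other closest results are the following.

- Cancès, Jourdain and Lelièvre [CJL] justify the fixed-node method in continuous time with $N=\infty$.
- El Makrini, Jourdain and Lelièvre [EJL] analyse the discrete algorithm in a one-dimensional example, for a fixed number of reconfigurations.
- Ferré, Rousset and Stoltz [FRS] prove ergodicity uniformly in $\tau$ for regular coefficients on a compact space.
- Time-uniform bounds in $N$ are known for bounded potentials [DG, R, JR], and at fixed time step under Lyapunov conditions [CDM].
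- Cardaliaguet, Cirant, Jackson and Souganidis [CCJS] obtain a time-uniform bias $O(1/N)$ for exact Brownian particles killed on a smooth boundary.

To my knowledge, no convergence theorem was known for time-discretized fixed-node DMC for a many-electron Coulomb system, even without a rate.

### 1.2 Setting

Let $\mathbb T$ be a flat torus of dimension $d\ge3$. For $n_e$ electrons, $d=3n_e$. Let $\Sigma$ be a finite union of translated subtori of codimension 3, representing the particle coincidences. The Hamiltonian is $H=-\frac12\Delta+V$. The real trial function is $\psi=e^JD$, with $\int\psi^2=1$. Put
$$Z=\{D=0\},\qquad \Omega=\mathbb T\setminus Z,\qquad X=\Omega\setminus\Sigma .$$
Let $\delta_Z$ and $\delta_\Sigma$ be the distances to $Z$ and $\Sigma$, capped at 1. We assume:

**(A1)** $V$ is Borel, $|V|\le C/\delta_\Sigma$, and $D\in C^\infty$. The function $J$ is Lipschitz, is $C^2$ off $\Sigma$, and satisfies $|\nabla^2J|\le C/\delta_\Sigma$.

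**(A2)** $|\Delta D|\le C(|D|+|\nabla D|)$.

**(A3)** (Tiling.) A finite group of isometries preserves $\Sigma$, $V$ and $J$, maps $D$ to $\pm D$, and acts transitively on the components of $\Omega$.

We call these components *cells*. The word *invariant* refers to this group, which in practice permutes electrons of equal spin.

The assumptions hold for Coulomb interactions and Slater–Jastrow functions whose determinant part is a ground state for a smooth one-body potential. This includes the homogeneous electron gas. Moreover, (A2) holds for almost every expansion in plane-wave determinants. Both facts are proved in Section 9.

Define
$$\pi=\psi^2dx,\qquad v=\nabla\psi/\psi,\qquad E_L=H\psi/\psi .$$
The *fixed-node energy* $E$ is the lowest Dirichlet eigenvalue of $H$ on $\Omega$. We write the ground state as $u\psi$, with $u>0$ invariant and $\pi(u^2)=1$. The *mixed distribution* is $\nu=u\pi/\pi(u)$.

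### 1.3 The algorithm

Put $h=\sqrt\tau$ and $B=1+|v|+|E_L|$. The algorithm uses an equivariant limited drift $\bar v$ and an invariant limited local energy $S$, such that
$$|\bar v|+|S|\le C/h,\qquad |\bar v-v|\le C\tau|v|^3,\qquad |S-E_L|\le CB\min(1,\tau B^2).\tag{1.1}$$
The usual drift of electron $i$ is $\bar v_i=2v_i/(1+\sqrt{1+2a\tau|v_i|^2})$, with $a>0$ [UNR]. For a fixed reference energy $E_r$, two usual choices of $S$ are the following.

- The *sharp cut-off* [DRV, ZSGMA]: $S$ is $E_L$ clipped to $[E_r-\alpha/h,\ E_r+\alpha/h]$, with $\alpha>0$.
- The *UNR reweighting* [UNR]: $S=E_r+(E_L-E_r)|\bar v|/|v|$, with the drift above. It satisfies (1.1) if $|E_L|\le C(1+|v|)$.

One step acts on walkers $x^1,\dots,x^N\in X$ as follows.

1. **Move.** Independently, each walker $x$ proposes $x+\tau\bar v(x)+hG$, with $G$ standard Gaussian. The proposal is rejected if $\psi$ changes sign. Otherwise it undergoes the Metropolis–Hastings test for $\pi$, computed from the displacement in $\mathbb R^d$. Call the new position $y$ and the Markov kernel $M$.
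2. **Weight.** Set $W^i=e^{-\tau(S(x^i)+S(y^i))/2}$, $\bar W=N^{-1}\sum_iW^i$ and $w_i=W^i/\bar W$.
3. **Resample.** Independently, keep $y^i$ with probability $\min(1,w_i)$. Otherwise replace it by $y^j$, with $j$ drawn with probability proportional to $(w_j-1)_+$.

Step 3 is a version of the reconfiguration of [ACK]. Let $\eta_n$ be the empirical measure after $n$ steps, and put $T=n\tau$. The growth and mixed estimators are
$$\hat E_{\rm gr}=-\frac1T\sum_{j<n}\log\bar W_j,\qquad \hat E_{\rm mix}=\frac1n\sum_{j<n}\eta_j(S).$$
The infinite population is governed by $Q=e^{-\tau S/2}Me^{-\tau S/2}$.

### 1.4 Results

Assume (A1)–(A3) and (1.1), and put $\vartheta=\tau+\pi(|S-E_L|)$.

**Theorem 1 (convergence).** *There are $\tau_0,\gamma,C>0$ such that the following holds for all $\tau\le\tau_0$, $N\ge1$, $T=n\tau\ge1$ and all initial positions in $X$. Both estimators satisfy*
$$\mathbb E|\hat E-E|\le C\Big(\vartheta+\frac1N+\frac1T+\frac1{\sqrt{NT}}\Big).$$
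*For every invariant measurable $O$ with $|O|\le1$,*
$$|\mathbb E\eta_n(O)-\nu(O)|\le C(\vartheta+N^{-1}+e^{-\gamma T}),$$
$$\big(\mathbb E|\eta_n(O)-\nu(O)|^2\big)^{1/2}\le C(\vartheta+N^{-1/2}+e^{-\gamma T}).$$
*For the sharp cut-off $\vartheta\le C\tau$. In all cases $\vartheta\le C\tau\log(1/\tau)$.*

Let $\zeta$ be a standard Gaussian vector, write $\partial=\zeta\cdot\nabla$, and set
$$\mathcal K(z)=\mathbb E_\zeta\int\Big[\frac{(\zeta\cdot v)^2-\zeta\cdot\partial v-3|v|^2}{12}\,(\partial z)^2-\frac{(\partial^2z)^2}{24}\Big]d\pi,$$
$$\kappa_0=\mathcal K(u)+\tfrac12\int(E_L-E)^2u^2\,d\pi .$$
On $Z'=\{D=0,\ \nabla D\ne0\}\setminus\Sigma$, let $\sigma$ be the surface measure and $\mathbf n=\nabla D/|\nabla D|$. Let $u_\pm$ be the limits of $u$ from the sides $\pm\psi>0$.

**Theorem 2 (time-step bias).** *For $\tau\le\tau_0$, $Q$ has a bounded positive invariant eigenfunction $u_\tau$, with eigenvalue $e^{-\tau E_\tau}$. Put $\nu_\tau=u_\tau\pi/\pi(u_\tau)$.*

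*(a) We have $|E_\tau-E|+|\nu_\tau(E_L)-E|+\|\nu_\tau-\nu\|_{TV}\le C\vartheta$. Moreover $\nu_\tau(S)=E_\tau+o(\tau)$ and*
$$E_\tau=E+\kappa_0\tau+\int(S-E_L)u^2\,d\pi+o(\tau).$$

*(b) Take the sharp cut-off, and suppose that $E_L$ is locally bounded on $\Omega$, as Kato's cusp conditions ensure. Then*
$$E_\tau=E+(\kappa_0+\kappa_1)\tau+o(\tau),\qquad \kappa_1=\frac1{48\alpha^2}\int_{Z'}\frac{(\Delta\psi)^3}{|\nabla\psi|}(u_+^2-u_-^2)\,d\sigma .$$
*Also, $(\nu_\tau(O)-\nu(O))/\tau$ converges for every bounded measurable $O$.*

*(c) Take the UNR reweighting, and suppose that $|E_L|\le C(1+|v|)$. Then*
$$E_\tau=E+(\kappa_2+o(1))\,\tau\log\frac1\tau,\qquad \kappa_2=\frac a8\int_{Z'}\Delta\psi\,|\nabla\psi|\sum_i|\mathbf n_i|^4\,(u_+^2-u_-^2)\,d\sigma,$$
*where $\mathbf n_i\in\mathbb R^3$ is the component of $\mathbf n$ for electron $i$.*

The coefficients in (b) and (c) can be nonzero (Section 9), so both orders in $\tau$ are sharp.

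The constants depend on the system, including $n_e$. I do not treat unbounded space, nonlocal pseudopotentials, electron-by-electron moves or effective time steps.

### 1.5 Method

Two estimates replace smoothness. The first is an $H^2$ estimate on nodal domains that holds up to their singular points (Lemma 4). The second is a Hardy inequality for the Metropolis chain, uniform in $\tau$ (Lemma 5).

The splitting into an $H^1$ function and an $O(h)$ remainder in Lemma 5 follows an idea of Diaconis, Lebeau and Michel [DLM]. Related geometry and regularity results for nodal domains are in [LL, TTV]. We also use De Giorgi–Stampacchia truncation, Khasminskii's lemma, Aubin–Nitsche duality, the contraction argument of [DG], and the backward error process of [JR].

Throughout, $\tau$ is small, and $c,C$ do not depend on $\tau$, $N$ or the initial positions. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\pi)$, and $\|\cdot\|_2$ to $L^2(dx)$. We write $C_\zeta$ for any bound $Ce^{C|\zeta|}$. Finally,
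$$\ell=\min(\delta_Z,\delta_\Sigma),\qquad b=\frac1{\ell+h},\qquad m=\lceil1/\tau\rceil .$$

## 2. Geometry of the nodal set

By Aronszajn's theorem [Ar], a nonzero function satisfying (A2) does not vanish to infinite order at any point. By compactness, $\sum_{j\le p}|\nabla^jD|\ge c$ for some $p\ge2$. Taylor's formula and the equivalence of norms on polynomials of degree at most $p$ then give, for $r\le r_0$,
$$cr^p\le\sum_{j\le p}r^j|\nabla^jD(x)|\le C\sup_{B(x,r)}|D|.\tag{2.1}$$
Here the first inequality is used to absorb the Taylor remainder in the second. Put $\omega_r(x)=r\sup_{B(x,3r)}|\nabla D|$.

**Lemma 3.**

*(a) If $r\le r_0$ and $\omega_r(x)\ge r|D(x)|$, then both sets $\{y\in B(x,r):\pm(D(y)-D(x))\ge c\,\omega_r(x)\}$ have volume at least $cr^d$.*

*(b) On $\Omega$ we have $|\nabla D|\le C|D|/\delta_Z$ and $|\nabla^2D|\le C|D|/\delta_Z^2$.*

*(c) Every measurable $U$ satisfies $|U|\le C\pi(U)^{1/(2p+1)}$.*

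*Proof.* (a) Write $\omega=\omega_r(x)$. We have $\sup_{B(x,3r)}|D|\le4\omega/r$, so $\omega\ge cr^{p+1}$ by (2.1). The function $P(y)=(D(x+ry)-D(x))/\omega$ satisfies, on $B(0,3)$,
$$P(0)=0,\qquad \sup|\nabla P|=1,\qquad |\nabla^{p+2}P|\le Cr,\qquad |\Delta P|\le Cr.$$
The last bound comes from (A2). So any sequence of such functions with $r\to0$ has a subsequence converging in $C^2$ to a nonconstant harmonic polynomial that vanishes at 0. This polynomial takes both signs in $B(0,1)$. The claim follows by contradiction.

(b) Take $r=\min(\delta_Z(x),r_0)$, so that $D$ has constant sign on $B(x,r)$. Either $\omega<r|D(x)|$, or (a) gives $c\omega\le|D(x)|$. In both cases $\sup_{B(x,r)}|D|\le C|D(x)|$. Now apply (2.1).

(c) Near each point, some directional derivative of $D$ of order at most $p$ is bounded away from 0. The one-dimensional sublevel estimate gives $|\{|D|\le\varepsilon\}|\le C\varepsilon^{1/p}$. Hence $|U|\le C\varepsilon^{1/p}+C\varepsilon^{-2}\pi(U)$. Optimize in $\varepsilon$. ∎

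From (A1), (A2), (1.1) and Lemma 3(b),
$$B\le C\Big(\frac{|\nabla D|}{|D|}+\frac1{\delta_\Sigma}\Big)\le\frac C\ell,\qquad |\nabla v|\le\frac C{\ell^2},\qquad |S|\le Cb,\qquad \|1/\ell\|<\infty.\tag{2.2}$$

We use the theorem of Ancona and Lewis [An, Le]: if $G\subset\mathbb R^d$ is open and $|B(y,r)\setminus G|\ge cr^d$ for all $y\in\partial G$ and $r>0$, then
$$\int\varphi^2/\operatorname{dist}(\cdot,\partial G)^2\le C\int|\nabla\varphi|^2\qquad(\varphi\in C_c^\infty(G)).$$
By Lemma 3(a) and periodicity, this applies to the lifts of $\{\pm D>0\}$ to $\mathbb R^d$. Combine it with a fixed cut-off function and with the classical Hardy inequality in codimension 3. This gives the first inequality below. The second, with some $\theta>0$, follows from Sobolev's inequality and Lemma 3(c):
$$\|\varphi/\ell\|_2\le C\|\varphi\|_{H^1},\qquad \|\varphi1_U\|_2\le C\pi(U)^\theta\|\varphi\|_{H^1}\qquad(\varphi\in H_0^1(\Omega)).\tag{2.3}$$

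## 3. The continuous problem

Put
$$\mathcal V=\{z:z\psi\in H^1_0(\Omega)\},\qquad \mathcal E(z)=\tfrac12\|\nabla z\|^2,\qquad L=\tfrac12\Delta+v\cdot\nabla,\qquad \mathcal H=-L+E_L.$$
For $\varphi=z\psi$, integration by parts gives
$$\int\big(\tfrac12|\nabla\varphi|^2+V\varphi^2\big)dx=\mathcal E(z)+\int E_Lz^2\,d\pi .$$
This holds first for compactly supported $z$, and then on $\mathcal V$ by (2.3). Both potential terms are bounded by $C\|\varphi\|_2\|\varphi\|_{H^1}$. So $\|z\|_{\mathcal V}^2=\|z\|^2+\mathcal E(z)$ is equivalent to $\|\varphi\|_{H^1}^2$, and $\mathcal H$ has compact resolvent.

Each cell has a simple positive ground state. By (A3), $E$ is therefore a simple eigenvalue of $\mathcal H$ on invariant functions. Define
$$\|z\|_*=\|z\|_\infty+\|\ell^{-1}\nabla z\|+\|\nabla^2z\|,$$
with derivatives taken in $\Omega$.

**Lemma 4.** *If $z\in\mathcal V$ and $(\mathcal H-E)z=O$ is bounded, then $\|z\|_*\le C(\|z\|+\|O\|_\infty)$. Moreover, $z$ has one-sided limits at each point of $Z'$.*

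*Proof.* Assume $\|z\|+\|O\|_\infty\le1$.

*Boundedness.* For $t\ge1$ put $z_t=(z-t)_+$ and $P(t)=\pi(z>t)\le t^{-2}$. Test the equation with $z_t$ and use (2.3):
$$\|z_t\|_{\mathcal V}^2\le C\int\ell^{-1}z_t(z_t+t)\,d\pi\le C\|z_t\|_{\mathcal V}\big(\|z_t\|+tP(t)^{1/2}\big).$$
Also $\|z_t\|\le CP(t)^\theta\|z_t\|_{\mathcal V}$. For large $t$ it follows that $\|z_t\|\le CtP(t)^{1/2+\theta}$.

With $t_j=t_0(2-2^{-j})$, we get $P(t_{j+1})\le C4^jP(t_j)^{1+2\theta}$. If $t_0$ is a large constant, then $P(t_j)\to0$, so $z\le2t_0$. The same argument applies to $-z$.

*Local estimate.* Put $\varphi=z\psi$ and $w=\varphi/D=e^Jz$. Then $w$ is bounded, and $F=\Delta\varphi=2(V-E)\varphi-2O\psi$ is bounded in $L^2(\Omega,dx)$. We localize at the scale
$$\rho=(|\nabla D|^2+|D|)^{1/2},$$
in the manner of Fefferman and Phong. This function is Lipschitz, because $|\nabla\rho^2|\le C|\nabla D|\le C\rho$.

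Fix $\varepsilon\in(0,1)$ with $\varepsilon\operatorname{Lip}\rho\le\frac12$. We claim that there is $\varepsilon'\in(0,\varepsilon)$ such that, for $x_0\in\Omega$ and $\rho_0=\rho(x_0)$,
$$\int_{B(x_0,\varepsilon'\rho_0)}\big(\rho_0^2|\nabla w|^2+D^2|\nabla^2w|^2\big)dx\le C\int_{B(x_0,\varepsilon\rho_0)}(F^2+w^2)\,dx.\tag{3.1}$$
Replace $D$ by $\rho_0^{-2}D(x_0+\rho_0\,\cdot)$, and $\varphi$ likewise. This reduces the claim to the case $x_0=0$ and $|\nabla D(0)|^2+|D(0)|=1$, with $D$ uniformly bounded in $C^3(B(0,1))$.

If $|D(0)|$ exceeds a small fixed threshold, then $|D|$ is bounded below on a fixed ball, and (3.1) is the interior $H^2$ estimate.

Otherwise $|\nabla D(0)|$ is close to 1. Then $t=D$ is the first coordinate of a chart $(t,y')$ with uniform $C^3$ bounds. We take the chart on a cube of fixed size inside $B(0,\varepsilon)$, centred on $\{t=0\}$, whose middle half contains a fixed ball around 0. On each side of $\{t=0\}$, the Dirichlet boundary estimate bounds the $H^2$ norm of $\varphi$ on the middle half by the local $L^2$ norms of $F$ and $\varphi$. In these coordinates,
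$$w(t,y')=\int_0^1\partial_t\varphi(st,y')\,ds,\qquad t\nabla^2w=\nabla^2\varphi-e_1\otimes\nabla w-\nabla w\otimes e_1 .$$
Minkowski's inequality gives $\|\nabla w\|_2\le2\|\nabla^2\varphi\|_2$ there. The second identity then bounds $t\nabla^2w$. This proves (3.1).

*Global estimate.* Integrate (3.1) against $\rho(x_0)^{-d}dx_0$. Since $\rho$ is comparable to $\rho_0$ on each ball, Fubini's theorem gives
$$\|\rho\nabla w\|_2+\|D\nabla^2w\|_2\le C.$$
Taylor's formula gives $|D|\le|\nabla D|\delta_Z+C\delta_Z^2$, hence $|D|/\delta_Z\le C\rho$. So both $\nabla(D\nabla w)$ and $D\nabla w/\delta_Z$ are bounded in $L^2(\Omega,dx)$. Cutting off near $Z$ shows that $D\nabla w\in H_0^1(\Omega)$, and (2.3) yields $\|D\nabla w/\ell\|_2\le C$.

The bound for $z=e^{-J}w$ follows, since $w$ and $\nabla J$ are bounded, while $\nabla^2J$ and $1/\ell$ are in $L^2(\pi)$.

Finally, $F$ is bounded near a point of $Z'$. So $\varphi$ is $C^1$ up to $Z'$ from each side, which gives the one-sided limits. ∎

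## 4. The Metropolis chain

An accepted move goes from $x$ to $y=x+h\zeta$. Relative to the standard Gaussian law of $\zeta$, it has density
$$k(x,\zeta)=1_{D(x)D(y)>0}\,\min\Big\{e^{h\zeta\cdot\bar v(x)-\frac\tau2|\bar v(x)|^2},\ \frac{\psi(y)^2}{\psi(x)^2}e^{-h\zeta\cdot\bar v(y)-\frac\tau2|\bar v(y)|^2}\Big\}.$$
The kernel $M$ is self-adjoint on $L^2(\pi)$. By (1.1), if $D(x)D(y)>0$,
$$C_\zeta^{-1}\le\frac{k(x,\zeta)}{\min(1,D(y)^2/D(x)^2)}\le C_\zeta.\tag{4.1}$$

Let $r=h(1+|\zeta|)$. If $\ell(x)>2r$, apply the trapezoidal rule to $\log(\psi(y)^2/\psi(x)^2)=2h\int_0^1\zeta\cdot v(x+th\zeta)\,dt$. With (1.1) and (2.2), this gives
$$\log k=h\zeta\cdot v-\tfrac\tau2|v|^2+\mathrm{rem},\qquad |\mathrm{rem}|\le Cr^2/\ell^2.\tag{4.2}$$
Since $v\in C^1(X)$, for fixed $\zeta$ we also have $\mathrm{rem}=o(\tau)$ locally uniformly on $X$.

Put $A=(1-M)/\tau$ and
$$\mathcal E_\tau(f)=\langle Af,f\rangle=\frac1{2\tau}\mathbb E_\zeta\int k\,(f(x+h\zeta)-f(x))^2d\pi,\qquad \|f\|_\tau^2=\|f\|^2+\mathcal E_\tau(f).$$

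**Lemma 5.** *For each $f\in L^2(\pi)$ there is $\varphi\in H_0^1(\Omega)$ with*
$$\|\varphi\|_{H^1}+h^{-1}\|\varphi-Df\|_2\le C\|f\|_\tau.$$
*Consequently, by (2.3),*
$$\|bf\|\le C\|f\|_\tau,\qquad \|f\|\le C\big(\pi(f\ne0)^\theta+h\big)\|f\|_\tau.\tag{4.3}$$

*Proof.* Put $\omega=\omega_h$ and $\mu=|D|+\omega$, so that $|D|\le3\mu(x)$ on $B(x,3h)$. For $x\in\Omega$ let
$$F_x=\{y\in B(x,h):\ \operatorname{sgn}(D(x))\,D(y)\ge c_0\mu(x)\}.$$
For small $c_0$ we have $|F_x|\ge ch^d$. If $\omega\ge h|D|$ at $x$, this is Lemma 3(a). Otherwise $F_x$ is the whole ball. In particular, $\mu(x)$ and $\mu(x')$ are comparable when $|x-x'|<h$.

Let $w(x)$ be the Lebesgue average of $f$ over $F_x$. For a pair $(x,x')$, write $D,D',w,w'$ for the values at the two points. Let $\mathrm{Av}$ denote the average over $x'\in B(x,h)$, followed by integration in $dx$.

*Step 1: averaging costs little.* Jensen's inequality gives $\mu w\in L^2(dx)$. Together with (4.1) for $|\zeta|<3$, it also gives
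$$\|D(f-w)\|_2^2+\mathrm{Av}\big[1_{DD'>0}\,\mu(x)^2(w-w')^2\big]\le C\tau\mathcal E_\tau(f).\tag{4.4}$$
For the second term, note that $y\in F_x$ and $y'\in F_{x'}$ satisfy $|y-y'|<3h$, $D(y)D(y')>0$ and $\min(D(y)^2,D(y')^2)\ge c\mu(x)^2$. The first term is treated in the same way, with the pair $(x,y)$.

*Step 2: discrete integration by parts.* By symmetry, the mean value formula and (A2),
$$\mathrm{Av}\big[(D-D')(Dw^2-D'w'^2)\big]=2\,\mathrm{Av}\big[Dw^2(D-D')\big]\le C\int|D|w^2(h^2|D|+h\omega)\,dx.$$
The integrand on the left is nonnegative if $DD'<0$. If $DD'>0$, it equals
$$\tfrac12(D-D')^2(w^2+w'^2)+\tfrac12(D^2-D'^2)(w^2-w'^2),$$
which is at least
$$\tfrac14(D-D')^2w^2-\tfrac12(D+D')^2(w-w')^2.$$

Where $\omega\ge h|D|$, Lemma 3(a) shows that the average of $1_{DD'>0}(D-D')^2$ over $x'$ is at least $c\omega^2$. Elsewhere $\omega^2\le\tau D^2$. With (4.4), we obtain
$$\|\omega w\|_2^2\le C\tau\|f\|_\tau^2+Ch\|f\|_\tau\|\omega w\|_2.$$
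Hence $\|\omega w\|_2\le Ch\|f\|_\tau$.

*Step 3: mollification.* If $DD'>0$, then $|Dw-D'w'|\le\omega|w|+\mu|w-w'|$. If $DD'<0$, then $|D|\le\omega(x)$ and $|D'|\le\omega(x')$. Therefore
$$\mathrm{Av}[(Dw-D'w')^2]\le C\tau\|f\|_\tau^2.$$
Let $\hat\varphi$ be the convolution of $Dw$ with a standard mollifier supported in $B(0,h)$. Then $\|\hat\varphi\|_{H^1}+h^{-1}\|\hat\varphi-Dw\|_2\le C\|f\|_\tau$.

On $\{\delta_Z<2h\}$ we have $|D|\le2\omega$. So the $L^2$ norm of $\hat\varphi$ on this set is at most $Ch\|f\|_\tau$. The function $\varphi=\hat\varphi\,\min(1,(\delta_Z/h-1)_+)$ has the required properties. ∎

We now turn these $L^2$ estimates into estimates valid for every starting point.

**Lemma 6.** *For each $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. If $\lambda\ge1$, $0\le f\le b$, $\|f\|/\lambda\le\varepsilon'$ and $\tau\le\varepsilon'$, then*
$$w:=(\lambda+A)^{-1}f=\tau\sum_{j\ge0}(1+\lambda\tau)^{-j-1}M^jf\le\varepsilon\quad\text{everywhere on }X.$$

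*Proof.* The function $w$ is bounded, and $\|w\|\le\varepsilon'$. For $t\ge0$ put $w_t=(w-t)_+$ and $P(t)=\pi(w>t)$. By (4.3),
$$\|w_t\|_\tau^2\le\langle f,w_t\rangle\le C\|w_t\|_\tau P(t)^{1/2},$$
and then
$$s^2P(t+s)\le\|w_t\|^2\le C_1^2(P(t)^\theta+h)^2P(t).$$
So raising $t$ by $2C_1(P(t)^\theta+h)$ divides $P$ by at least 4. Start at $t_0=\sqrt{\varepsilon'}$, where $P\le\varepsilon'$. After $j$ steps,
$$P(t_j)\le4^{-j}\varepsilon',\qquad t_j\le\sqrt{\varepsilon'}+C\varepsilon'^{\,\theta}+Chj .$$

By (4.1), $M(x,dy)\ge ch^{-d}1_{F_x}dy$. By (2.1), $|D|\ge ch^p$ on $F_x$. Choose $j\le C\log(1/h)$ so that $P(t_j)$ is at most a small multiple of $h^{d+2p}$. Then $M(x,\{w\le t_j\})\ge c$ for every $x\in X$.

Since $w\le Mw+\tau f\le Mw+h$, we get $\sup w\le t_j+h/c$. This is at most $\varepsilon$ if $\varepsilon'$ is small. ∎

**Corollary 7.** *Let $(Y_j)$ be the chain with kernel $M$.*

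*(a) For each $q>0$ and all small $\tau$, $\ \sup_x\mathbb E_x\exp\big(q\tau\sum_{j\le m}b(Y_j)\big)\le C_q$.*

*(b) For each $\varepsilon>0$, $\ \sup_x\tau\sum_{j\le m}M^j(x,U)\le\varepsilon$ as soon as $\pi(U)$ and $\tau$ are small enough.*

*Proof.* Apply Lemma 6 with $f=b$ and a large fixed $\lambda$. The sum $G=q\tau\sum_{j\le1/(\lambda\tau)}b(Y_j)$ then satisfies $\sup_x\mathbb E_xG\le\frac12$. The Markov property gives $\mathbb E_xG^i\le i!\,2^{-i}$, so $\mathbb E_xe^G\le2$. Iterating over a bounded number of blocks proves (a). For (b), take $\lambda=1$ and $f=\frac121_U$. ∎

## 5. A spectral gap uniform in the time step

**Lemma 8.** *For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for small $\tau$, $\inf_xM^m(x,U)\ge c_\varepsilon$ for every invariant $U$ with $\pi(U)\ge\varepsilon$.*

*Proof.* There are finitely many cells, and $U$ has the same mass in each. Choose a compact $K\subset X$, independent of $U$, with $\pi(K^c)$ very small. Then $U\cap K$ has volume bounded below in each cell. By Corollary 7(b), the chain visits $K$ within $m/2$ steps with probability at least $\frac12$. So it suffices to bound $M^j(x,U)$ from below for $x\in K$ and $m/2\le j\le m$.

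Let $\mathcal C$ be the cell of $x$. Since $\mathcal C\setminus\Sigma$ is connected, $K\cap\mathcal C$ lies in a connected open set $G\Subset\mathcal C\setminus\Sigma$. By positivity of the Dirichlet heat kernel, Brownian motion from $x$ stays in $G$ until time $j\tau$ and ends in $U$ with probability at least $c_1>0$.

Let $x_i$ be its position at time $i\tau$, and put $h\zeta_i=x_{i+1}-x_i$. Then
$$M^j(x,U)\ge\mathbb E\Big[1_U(x_j)\prod_{i<j}k(x_i,\zeta_i)\Big].$$
With probability tending to 1, all $|\zeta_i|\le h^{-1/2}$. On paths with this property that stay in $G$, (4.2) gives
$$\sum_i\log k(x_i,\zeta_i)\ge\sum_i1_G(x_i)\,h\zeta_i\cdot v(x_i)-C\tau\sum_i(1+|\zeta_i|)^2.$$
Both terms on the right are bounded in $L^1$, the first being a martingale. So the right side is at least $-C$ outside an event of probability $c_1/2$. ∎

**Proposition 9.** *There are $\Lambda=e^{-\tau E_\tau}$ and an invariant $u_\tau$ such that*
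$$Qu_\tau=\Lambda u_\tau,\qquad |E_\tau|\le C,\qquad c\le u_\tau\le C,\qquad c\le\Lambda^{-n}Q^n1\le C\quad(n\ge0).$$
*For bounded invariant $f$ with $\nu_\tau(f)=0$,*
$$\|\Lambda^{-n}Q^nf\|_\infty\le Ce^{-\gamma n\tau}\|f\|_\infty.\tag{5.1}$$
*For invariant $f\in L^2(\pi)$ orthogonal to $u_\tau$, we have $\langle(\Lambda-Q)f,f\rangle\ge c\tau\|f\|^2$.*

*Proof.* For $j\le m$ we have $Q^jf(x)=\mathbb E_x[\Pi f(Y_j)]$, where $\Pi$ is the product of the weights. Corollary 7(a) gives $\mathbb E_x\Pi^{\pm2}\le C$. By the Cauchy–Schwarz inequality,
$$cM^j(x,U)^2\le Q^j(x,U)\le CM^j(x,U)^{1/2}.\tag{5.2}$$

*Harnack inequality.* Put $g_n=Q^n1$ and $s=\sup g_n$. Since $Q^jg_n=Q^n(Q^j1)$, we have $cg_n\le Q^jg_n\le Cg_n$ for $j\le m$. With $U=\{g_n>\varepsilon s\}$,
$$cg_n\le\frac1m\sum_{j<m}Q^jg_n\le C\varepsilon s+Cs\Big(\frac1m\sum_{j<m}M^j(\cdot,U)\Big)^{1/2}.$$
Fix $\varepsilon$ small and take the supremum over $X$. Corollary 7(b) forces $\pi(U)\ge c$. Lemma 8 and (5.2) then give $Cg_n\ge Q^mg_n\ge cs$. Thus $\inf g_n\ge c\sup g_n$, uniformly in $n$ and $\tau$.

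*Contraction.* Let $f$ be bounded and invariant, and put $f_n=Q^nf/g_n$. Then $f_{n+j}=Q^j(g_nf_n)/Q^jg_n$ is an average of $f_n$. For $j=m$, this average gives mass at least $c$ to every invariant set of $\pi$-measure at least $\frac12$.

Split $X$ according to whether $f_n$ lies above or below the midpoint of its range. One of the two parts is such a set, so $\operatorname{osc}f_{n+m}\le(1-c)\operatorname{osc}f_n$. Hence there is a positive linear functional $\bar\nu$ with
$$|f_n-\bar\nu(f)|\le Ce^{-\gamma n\tau}\|f\|_\infty.$$

Passing to the limit in $Q^{n+1}f/g_n$ gives $\bar\nu(Qf)=\Lambda\bar\nu(f)$, where $\Lambda=\bar\nu(Q1)$. So $\Lambda^n=\bar\nu(g_n)$ is comparable to $g_n$. Taking $n=m$ bounds $E_\tau$. We also obtain (5.1), with $\bar\nu$ in place of $\nu_\tau$.

Applied to $f=Q1-\Lambda$, this estimate shows that $\Lambda^{-n}g_n$ converges uniformly to an eigenfunction $u_\tau$. By self-adjointness, $\bar\nu(f)=\lim\pi(g_nf)/\pi(g_n)=\nu_\tau(f)$.

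Finally, (5.1) forces the spectral measure of $Q/\Lambda$ at any bounded invariant $f\perp u_\tau$ to lie in $[-e^{-\gamma\tau},e^{-\gamma\tau}]$. The last claim follows by density. ∎

## 6. Consistency

Let $\|g\|'_\tau=\sup_f|\langle g,f\rangle|/\|f\|_\tau$. By (4.3),
$$\|g\|'_\tau\le C\|(\ell+h)g\|.\tag{6.1}$$

**Proposition 10.** *Let $z\in\mathcal V$ with $\|z\|_*<\infty$.*

*(a) We have $|\mathcal E_\tau(z)-\mathcal E(z)|\le C\tau\|z\|_*^2$. For fixed $z$, $\mathcal E_\tau(z)=\mathcal E(z)+\tau\mathcal K(z)+o(\tau)$.*

*(b) We have $\|(A+L)z\|'_\tau\le Ch\|z\|_*$. For fixed $z$, this norm is $o(h)$.*

*Proof.* Assume $\|z\|_*\le1$. We first work at fixed $\zeta$. All bounds have constants $C_\zeta$, so the limits can be integrated in $\zeta$ by dominated convergence. Put
$$r=h(1+|\zeta|),\qquad I=\{\ell>2r\},\qquad [z](x)=z(x+h\zeta)-z(x).$$
For $x\in I$, the functions $D$ and $\psi$ vary by a factor $e^{O(r/\ell)}$ on the segment $[x,x+h\zeta]$.

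*The boundary layer.* We claim that
$$\int_{I^c}k\,[z]^2d\pi\le C_\zeta h^4\int_{\ell\le Cr}\big(1+\ell^{-2}\psi^2|\nabla z|^2\big)dx.\tag{6.2}$$
The right side is at most $C_\zeta h^4$, and it is $o(h^4)$ because $Z\cup\Sigma$ is a null set.

Let $C_2$ be a large constant. Where $\rho(x)\le C_2r$, we have $D(x)^2\le(C_2r)^4$, and it suffices to use $|z|\le1$.

Now let $\rho(x)>C_2r$ and $y=x+h\zeta$, with, say, $D(x)>0$ and $D(y)>0$. Choose $e\in\{\pm e_1,\dots,\pm e_d\}$ with $e\cdot\nabla D(x)\ge|\nabla D(x)|/\sqrt d$, and put $x^*=x+4\sqrt d\,r\,e$. Then
$$D\ge\tfrac12\min(D(x),D(y))\quad\text{on }[x,x^*]\cup[y,x^*].$$
To see this, fix a large $C_1$ and distinguish two cases.

- If $|\nabla D(x)|\ge C_1r$, then $|\nabla D-\nabla D(x)|\le|\nabla D(x)|/(2\sqrt d)$ on both segments. So $D$ increases along each of them towards $x^*$.
- Otherwise $D(x)\ge(C_2^2-C_1^2)r^2$, while $D$ varies by $O(C_1r^2)$ on the segments. This suffices if $C_2$ is large.

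Integrate $\nabla z$ along the two segments, and use (4.1) and the Cauchy–Schwarz inequality. The segments have length at most $Cr$ and lie in $\{\ell\le Cr\}$. For each of the $2d$ choices of $e$, their points are fixed translates of $x$. Integration in $x$ now gives (6.2).

*Proof of (a).* By (6.2), the set $I^c$ contributes $o(\tau)$ to $\mathcal E_\tau(z)$, and at most $C\tau$. On $I$, put $G_t(x)=\partial z(x+th\zeta)$. Then
$$\frac{[z]^2}\tau=\int_0^1G_t^2\,dt-\frac12\int_0^1\!\!\int_0^1(G_t-G_s)^2\,ds\,dt.$$

By continuity of translations in $L^2(dx)$, applied to $\psi\,\partial^2z$, the functions $1_I\sqrt k\,(G_t-G_s)/h$ converge in $L^2(\pi)$ to $(t-s)\partial^2z$. Their norms are at most $C_\zeta$. So the second term, integrated against $\frac121_Ik\,d\pi$, gives $-\frac\tau{24}\|\partial^2z\|^2+o(\tau)$.

After a translation, the first term gives
$$\frac12\int(\partial z)^2\int_0^1\varpi_t\,dt\,d\pi,\qquad \varpi_t(x)=\frac{(1_Ik\psi^2)(x-th\zeta)}{\psi(x)^2}\le C.$$
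The set $\{\ell\le3r\}$ contributes $o(\tau)$, and at most $C_\zeta\tau$, both here and in $\frac12\|\partial z\|^2$. This is because $\nabla z/\ell\in L^2(\pi)$. On $\{\ell>3r\}$, (4.2) gives
$$\log\varpi_t=(1-2t)h\,\zeta\cdot v+\tau\big((t^2-t)\,\zeta\cdot\partial v-\tfrac12|v|^2\big)+o(\tau),$$
where everything after the first term is $O(r^2/\ell^2)$. The first term has integral zero in $t$. Therefore
$$\frac1\tau\Big(\int_0^1\varpi_t\,dt-1\Big)\longrightarrow\frac{(\zeta\cdot v)^2-\zeta\cdot\partial v-3|v|^2}6,$$
with domination by $C_\zeta/\ell^2$. This proves (a).

*Proof of (b).* We have
$$-(A+L)z=\mathbb E_\zeta\big[\tau^{-1}k[z]-\tfrac12\partial^2z-(\zeta\cdot v)\partial z\big].$$
By (6.2), the bracket restricted to $I^c$ has $L^2(\pi)$ norm $o(1)$, and at most $C_\zeta$. By (6.1), its dual norm is $o(h)$, and at most $C_\zeta h$.

The set $I$ depends only on $|\zeta|$, so $\mathbb E_\zeta[1_I\partial z]=0$. The contribution of $I$ is therefore $\mathbb E_\zeta\Gamma(\nabla^2z,\nabla z)$, where
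$$\Gamma(F,G)=1_I\Big[k\int_0^1(1-t)F_\zeta(x+th\zeta)\,dt-\tfrac12F_\zeta+\frac{k-1-h\zeta\cdot v}h\,\zeta\cdot G\Big],\qquad F_\zeta=\zeta\cdot F\zeta.$$
We claim that, for arbitrary matrix fields $F$ and vector fields $G$,
$$\|\Gamma(F,G)\|'_\tau\le C_\zeta h\,(\|F\|+\|G/\ell\|).\tag{6.3}$$

By (4.2) and (6.1), this bound holds for the term in $G$. It also holds for the error made by replacing $k$ with 1 in the first term. It remains to treat $1_I(F_\zeta(\cdot+\xi)-F_\zeta)$ for $\xi=th\zeta$.

Put $\Phi=F_\zeta\psi^2/D\in L^2(dx)$. The pairing of this difference with $f$ equals
$$\int_I(\Phi(x+\xi)-\Phi(x))\,Df\,dx+O(r\|\Phi\|_2\|bf\|).$$
Take $\varphi$ from Lemma 5. By (4.3), $\|1_IDf-\varphi\|_2\le Cr\|f\|_\tau$. Moving the translation onto $\varphi$ gives
$$\Big|\int(\Phi(\cdot+\xi)-\Phi)\varphi\,dx\Big|\le r\|\Phi\|_2\|\nabla\varphi\|_2.$$
This proves (6.3), and with it the bound in (b).

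For $F,G\in C_c^\infty(X)$, (4.2) shows that $\Gamma(F,G)/h$ converges uniformly in $x$ to
$$\tfrac12(\zeta\cdot v)F_\zeta+\tfrac16\partial F_\zeta+\tfrac12\big((\zeta\cdot v)^2-|v|^2\big)\,\zeta\cdot G.$$
This is odd in $\zeta$, so $\|\mathbb E_\zeta\Gamma(F,G)\|'_\tau=o(h)$. By (6.3) and density, the same holds for $(F,G)=(\nabla^2z,\nabla z)$. ∎

## 7. Proof of Theorem 2

### 7.1 Part (a)

Define
$$\mathcal H_\tau=\tau^{-1}e^{\tau S/2}(\Lambda-Q)e^{\tau S/2}=A+\frac{e^{\tau(S-E_\tau)}-1}\tau .$$
The potential term is bounded by $Cb$. So (4.3) gives $\langle\mathcal H_\tau f,f\rangle\ge\frac12\|f\|_\tau^2-C\|f\|^2$. Together with Proposition 9, this yields
$$\langle\mathcal H_\tau f,f\rangle\ge c\|f\|_\tau^2\quad\text{for invariant }f\perp e^{\tau S/2}u_\tau.\tag{7.1}$$

Let $f_\tau$ be the multiple of $e^{-\tau S/2}u_\tau$ for which $e_\tau=u-f_\tau$ is orthogonal to $e^{\tau S/2}u_\tau$. Then $\mathcal H_\tau f_\tau=0$, $c\le f_\tau\le C$ and $\|f_\tau\|_\tau\le C$.

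Write $\mathcal H_\tau=(\mathcal H-E)+(E-E_\tau)+R$, so that
$$R=(A+L)+(S-E_L)+\tfrac\tau2(S-E_\tau)^2(1+O(h)).$$
By (1.1) and (2.2),
$$\|(\ell+h)(S-E_L)\|\le Ch\,\|\ell^{-1}\min(1,h/\ell)\|=o(h),\qquad \|(\ell+h)\,\tau(S-E_\tau)^2\|\le C\tau .$$
Also $\langle Lz,z'\rangle=-\mathcal E(z,z')$ when $\|z\|_*<\infty$ and $z'\in\mathcal V$. Proposition 10, polarization and (6.1) now give
$$\|Rz\|'_\tau\le Ch\|z\|_*,\qquad \|Rz\|'_\tau=o(h)\ \text{ for fixed }z,\qquad |\langle Rz,z'\rangle|\le C\vartheta\|z\|_*\|z'\|_*.\tag{7.2}$$

*Energy.* By Lemma 4, $\|u\|_*<\infty$. Since $\langle\mathcal H_\tau u,f_\tau\rangle=0$,
$$(E_\tau-E)\langle u,f_\tau\rangle=\langle Ru,f_\tau\rangle.\tag{7.3}$$
Hence $E_\tau-E=o(h)$. By (7.1),
$$c\|e_\tau\|_\tau^2\le\langle\mathcal H_\tau u,e_\tau\rangle=(E-E_\tau)\langle u,e_\tau\rangle+\langle Ru,e_\tau\rangle,$$
so $\|e_\tau\|_\tau=o(h)$. Inserting this in (7.3) gives $E_\tau-E=\langle Ru,u\rangle+o(\tau)$. Proposition 10(a) and dominated convergence turn this into the stated expansion.

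*Observables.* Let $O$ be bounded. After averaging over the group and subtracting a constant, we may assume that $O$ is invariant and $\nu(O)=0$. Solve $(\mathcal H-E)z=O$ with $z$ invariant and $z\perp u$. Lemma 4 gives $\|z\|_*\le C\|O\|_\infty$. Since $\langle\mathcal H_\tau z,f_\tau\rangle=0$,
$$\langle O,f_\tau\rangle=-\langle Rz,u\rangle+\langle Rz,e_\tau\rangle+(E-E_\tau)\langle z,e_\tau\rangle .$$
The measure $\nu_\tau$ is proportional to $e^{\tau S/2}f_\tau\pi$. Therefore
$$\nu_\tau(O)\,\pi(e^{\tau S/2}f_\tau)=-\langle Rz,u\rangle+\tfrac\tau2\langle OE_L,u\rangle+o(\tau).\tag{7.4}$$
The remainder is also at most $C\tau\|O\|_\infty$. With (7.2), this gives the total variation bound.

*Mixed estimator.* For any probability measure $\eta$, the cumulant expansion gives
$$\log\eta(e^{\tau S/2})-\log\eta(e^{-\tau S/2})=\tau\eta(S)+O(\tau^3\eta(|S|^3)).\tag{7.5}$$
Since $Q(e^{\tau S/2})=e^{-\tau S/2}$, the left side equals $\tau E_\tau$ for $\eta=\nu_\tau$. As $\nu_\tau(|S|^3)\le C/h$, we get $\nu_\tau(S)=E_\tau+O(\tau^{3/2})$. Finally, $|\nu_\tau(S-E_L)|\le C\vartheta$. This proves (a).

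### 7.2 The size of $\vartheta$

Let $D_\varepsilon$ be $D$ clipped to $[-\varepsilon,\varepsilon]$. Then
$$\int_{|D|<\varepsilon}|\nabla D|^2dx=-\int D_\varepsilon\Delta D\,dx\le C\varepsilon.\tag{7.6}$$
Put $\beta=|\nabla D|/|D|$. Where $\beta>s$ and $|\nabla D|\le\varepsilon$, we have $|D|<|\nabla D|/s\le\varepsilon/s$. So (7.6) gives the first bound below. The second holds because $\Sigma$ has codimension 3:
$$\pi(\beta>s,\ |\nabla D|\le\varepsilon)\le C\varepsilon s^{-3},\qquad \pi(\delta_\Sigma^{-1}>s,\ |D|\le\varepsilon)\le C\varepsilon^2s^{-3}.\tag{7.7}$$

In particular $\pi(B>s)\le Cs^{-3}$. With (1.1), this gives $\vartheta\le C\tau\log(1/\tau)$. For the sharp cut-off, $|S-E_L|\le CB\,1_{B>c/h}$, so $\vartheta\le C\tau$.

By (7.6) and Fatou's lemma, $\int_{Z'}|\nabla D|\,d\sigma<\infty$. Also $|\Delta\psi|\le C|\nabla\psi|$ on $Z'$. So the integrals defining $\kappa_1$ and $\kappa_2$ converge absolutely.

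### 7.3 Parts (b) and (c)

Let $\chi$ be continuous with values in $[0,1]$, equal to 0 where $|\nabla D|\le\varepsilon$ and to 1 where $|\nabla D|\ge2\varepsilon$. Near $Z\cap\operatorname{supp}\chi$, use normal coordinates $x=y+t\mathbf n(y)$ with $y\in Z$. The set $Z\cap\Sigma$ is $\sigma$-null. For $y\in Z'$, as $t\to0$,
$$\psi/t\to|\nabla\psi|,\qquad tv\to\mathbf n,\qquad tE_L\to g:=-\frac{\Delta\psi}{2|\nabla\psi|}.$$

*(b)* Let $z$ be as in Lemma 4. We compute the limit of $\tau^{-1}\int(S-E_L)uz\,d\pi$.

Since $E_L$ is locally bounded on $\Omega$, the supremum of $|D|$ over $\{S\ne E_L\}$ tends to 0. By (7.7), the region $\beta\le\delta_\Sigma^{-1}$ contributes $o(1)$. In the complementary region, the part weighted by $1-\chi$ contributes $O(\varepsilon)$.

What remains lies in $|t|\le C_\varepsilon h$. There $h^{-1}|S-E_L|\psi^2\le C|D||\nabla D|/h$ is bounded. Put $t=hs$. Then
$$h^{-1}(S-E_L)\psi^2\longrightarrow-\operatorname{sgn}(g/s)\,(|g/s|-\alpha)_+\,s^2|\nabla\psi|^2 .$$
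Moreover, $\int_0^\infty(|g|/s-\alpha)_+s^2ds=|g|^3/(6\alpha^2)$. Dominated convergence, followed by $\varepsilon\to0$, gives
$$\frac1\tau\int(S-E_L)uz\,d\pi\longrightarrow-\frac1{6\alpha^2}\int_{Z'}g^3|\nabla\psi|^2(u_+z_+-u_-z_-)\,d\sigma .$$
For $z=u$ this is $\kappa_1$. For general $z$, it shows with Proposition 10(a) that $\langle Rz,u\rangle/\tau$ converges. Then (7.4) gives the claim on observables.

*(c)* Here $B\le C(1+\beta)$. By (7.7), the part of $\int(S-E_L)u^2d\pi$ weighted by $1-\chi$ is $O(\tau+\varepsilon\tau\log(1/\tau))$.

For the part weighted by $\chi$, the complement of a fixed tubular neighbourhood of $Z\cap\operatorname{supp}\chi$ contributes $O_\varepsilon(\tau)$. Inside the neighbourhood,
$$|S-E_L|\psi^2\le C_\varepsilon\min(|t|,\tau/|t|).$$
So $|t|<h$ also contributes $O_\varepsilon(\tau)$.

In the remaining range put $|t|=h^s$ with $0<s<1$. Then $t\to0$ and $\tau|v|^2\to0$. Since $\bar v_i=v_i(1-\frac a2\tau|v_i|^2+O(\tau^2|v_i|^4))$,
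$$1-\frac{|\bar v|}{|v|}\sim\frac{a\tau}{2t^2}\sum_i|\mathbf n_i|^4,\qquad \frac t\tau(S-E_L)\psi^2\longrightarrow\frac a4\,\Delta\psi\,|\nabla\psi|\sum_i|\mathbf n_i|^4 .$$
Finally, $|dt/t|=\frac12\log(1/\tau)\,ds$. Dominated convergence, followed by $\varepsilon\to0$, gives $\kappa_2$. ∎

## 8. Proof of Theorem 1

Let $\mathbb E_j$ denote conditional expectation given the first $j$ steps. Given also the moves of the next step, the resampling satisfies
$$\mathbb E\,\eta_{j+1}(f)=\frac1N\sum_iw_if(y^i),\qquad \operatorname{Var}\eta_{j+1}(f)\le\frac{4\|f\|_\infty^2}{N^2}\sum_i|w_i-1|.\tag{8.1}$$
We use nothing else about it.

We have $|W^i-1|\le C\tau(b(x^i)+b(y^i))\le Ch$. Since $\ell$ is 1-Lipschitz, $b(x+h\zeta)\le(1+|\zeta|)b(x)$, and so $Mb\le Cb$. Therefore
$$\mathbb E_j\frac1N\sum_i|w_i-1|\le C\tau\eta_j(b),\qquad |\mathbb E_j\eta_{j+1}(f)-\eta_j(Mf)|\le C_3\tau\|f\|_\infty\eta_j(b).\tag{8.2}$$

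Call a set of at most $m$ consecutive indices a *window*. Define the martingale differences
$$\xi_j(f)=\bar W_j\,\eta_{j+1}(f)-\eta_j(Qf).$$

**Lemma 11.** *Over any window, $\tau\sum_j\mathbb E\eta_j(b)\le C$. If deterministic functions satisfy $|f_j|,|f_{j+1}|\le C$ and $|Qf_{j+1}-f_j|\le C\tau b$ for $j$ in a window, then*
$$\sum_j\mathbb E\,\xi_j(f_{j+1})^2\le C'/N.$$

*Proof.* By Lemma 6, there is a fixed $\lambda$ such that $\phi=(\lambda+A)^{-1}b\le1/(2C_3)$. Since $M\phi=\phi-\tau b+\lambda\tau\phi$, (8.2) gives
$$\mathbb E\eta_{j+1}(\phi)-\mathbb E\eta_j(\phi)\le-\tfrac\tau2\,\mathbb E\eta_j(b)+C\tau .$$
Summing proves the first claim.

For the second, add the variances of the independent moves and of the resampling. For $|f|\le C$, (8.1) and (8.2) give
$$N\,\mathbb E_j\xi_j(f)^2\le\eta_j\big(M(f^2)-(Qf)^2\big)+C\tau\eta_j(b).$$
Take $f=f_{j+1}$ and use (8.2) again:
$$N\,\mathbb E\xi_j(f_{j+1})^2\le\mathbb E\eta_{j+1}(f_{j+1}^2)-\mathbb E\eta_j(f_j^2)+C\tau\,\mathbb E\eta_j(b).$$
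The first two terms telescope, and the first claim bounds the sum of the last. ∎

*Energy.* Let $f$ be either $u_\tau$ or $e^{\tau S/2}$. In both cases $c\le f\le C$ and $|Qf-f|\le C\tau b$. Put
$$\mathcal M(f)=\sum_{j<n}\log\frac{\bar W_j\,\eta_{j+1}(f)}{\eta_j(Qf)}.$$
Each ratio lies in $[c,C]$, so each term equals $\xi_j(f)/\eta_j(Qf)+O(\xi_j(f)^2)$. By Lemma 11,
$$\mathbb E|\mathcal M(f)|\le C\big(\sqrt{T/N}+T/N\big).$$

For $f=u_\tau$, the sum telescopes to $\mathcal M(f)=T(E_\tau-\hat E_{\rm gr})+O(1)$. For $f=e^{\tau S/2}$, (7.5) and $\tau|S|^3\le Cb$ give
$$\mathcal M(f)=T(\hat E_{\rm mix}-\hat E_{\rm gr})+O(1)+O\Big(\tau^2\sum_{j<n}\eta_j(b)\Big).$$
The last term has expected size $O(\tau T)$. Divide by $T$ and use $|E_\tau-E|\le C\vartheta$. This proves the energy estimate.

*Observables.* For $0\le j\le n$ put
$$f_j=\Lambda^{j-n}Q^{n-j}(O-\nu_\tau(O)),\qquad g_j=\Lambda^{j-n}Q^{n-j}1,\qquad F_j=\eta_j(f_j)/\eta_j(g_j).$$
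Then $F_n=\eta_n(O)-\nu_\tau(O)$. By Proposition 9, $c\le g_j\le C$ and $|f_j|+|F_j|\le Ce^{-\gamma(n-j)\tau}$. With $\xi_j'=\xi_j(f_{j+1})-F_j\,\xi_j(g_{j+1})$,
$$F_{j+1}-F_j=\frac{\xi_j'}{\bar W_j\,\eta_{j+1}(g_{j+1})}=\frac{\xi_j'}{\Lambda\eta_j(g_j)}+O\big(|\xi_j'|\,|\xi_j(g_{j+1})|\big).$$

Cut $\{0,\dots,n-1\}$ into windows, counted backwards from $n$. On the $i$-th window, apply Lemma 11 to $g_j$ and to $e^{\gamma i}f_j$. Summing the geometric series gives $F_n=F_0+G_1+G_2$, where
$$|F_0|\le Ce^{-\gamma T},\qquad \mathbb EG_1=0,\qquad \mathbb EG_1^2\le C/N,\qquad \mathbb E|G_2|\le C/N.$$
This bounds $|\mathbb EF_n|$. Since $|F_n|\le2$, we also have
$$\mathbb EF_n^2\le\mathbb E|F_n(F_0+G_1)|+C/N,$$
and so $(\mathbb EF_n^2)^{1/2}\le C(N^{-1/2}+e^{-\gamma T})$.

Theorem 2(a) replaces $\nu_\tau$ by $\nu$ at a cost $C\vartheta$. The bounds on $\vartheta$ were proved in Section 7.2. ∎

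## 9. Examples

**Slater–Jastrow functions.** Periodic Coulomb potentials and $C^2$ pair Jastrow factors with linear cusps satisfy (A1).

Let $D$ be a real ground state of $\sum_i(-\frac12\Delta_i+V_1(x_i))$, with $V_1$ smooth, among functions antisymmetric in electrons of equal spin. The eigenvalue equation gives (A2).

Assumption (A3) is Ceperley's tiling theorem [Ce, CJL], whose proof is short. The restriction of $D$ to one orbit of cells is antisymmetric, lies in $H^1$, and has the same Rayleigh quotient as $D$. It is therefore an eigenfunction. By unique continuation it cannot vanish on a cell, so there is only one orbit.

**Proposition 12 (genericity).** *Let $\mathcal F$ be a nonzero finite-dimensional space of real trigonometric polynomials with $\Delta\mathcal F\subset\mathcal F$. Then almost every $D\in\mathcal F$ satisfies (A2).*

For example, $\mathcal F$ may consist of all antisymmetric functions below a kinetic energy cut-off. The argument is a form of Teissier's idealistic Bertini theorem.

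*Proof.* Let $(f_i)$ be a basis of $\mathcal F$. Hironaka's principalization theorem (see [BM]) gives a compact real-analytic manifold and an analytic surjection $\Theta$ from it onto $\mathbb T$, with the following property. In each of finitely many charts, $f_i\circ\Theta=y^\mathbf{k}\tilde f_i$, where $y^\mathbf{k}$ is a monomial and the $\tilde f_i$ have no common zero.

Let $D=\sum_it_if_i$ and $\tilde D=\sum_it_i\tilde f_i$. By parametric transversality, for almost every $t$, zero is a regular value of the restriction of $\tilde D$ to every coordinate subspace of every chart.

So at any point $y_0$, either $\tilde D\ne0$, or $\partial_j\tilde D\ne0$ for some $j$ with $(y_0)_j\ne0$. In the second case $|\partial_jy^\mathbf{k}|\le C|y^\mathbf{k}|$ near $y_0$. In both cases, near $y_0$,
$$|y^\mathbf{k}|\le C\big(|D\circ\Theta|+|\nabla(D\circ\Theta)|\big)\le C(|D|+|\nabla D|)\circ\Theta.$$
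Since $\Delta D\in\mathcal F$, we have $|\Delta D|\circ\Theta\le C|y^\mathbf{k}|$. Compactness concludes the proof. ∎

**Sharpness.** Take $\mathbb T=\mathbb R^3/\mathbb Z^3$ and $\Sigma=\emptyset$, and let all functions depend on the first coordinate $x_1$ only.

For Theorem 2(b), take $D=1$ and $J$ smooth and nonconstant. Any smooth normalized $u>0$ arises from the potential $V=\Delta(u\psi)/(2u\psi)$. Here $\kappa_1=0$. Using $Lu=(E_L-E)u$ and integrating by parts gives
$$\kappa_0=-\tfrac12\int J''(u')^2\,d\pi,$$
which is nonzero for suitable $u$.

For Theorem 2(c), take $D=\sin2\pi x_1$ and the group generated by the shift by $\frac12$. Take $J$ smooth of period $\frac12$ with $J'(0)\ne0$, and $V$ of period $\frac12$ with $V=x_1$ on $[0,\frac12)$. Then $\Delta\psi\ne0$ at the nodes. The ground state $\varphi$ on $(0,\frac12)$ satisfies
$$\varphi'(0)^2-\varphi'(\tfrac12)^2=2\int_0^{1/2}\varphi^2>0,$$
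so $u_+^2\ne u_-^2$. The two nodes contribute equally to $\kappa_2$. Hence $\kappa_2\ne0$, and in this example the UNR energy has no finite slope at $\tau=0$.
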